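\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{\sc Problem}
\theoremstyle{definition}
\newtheorem{eks}[thm]{\sc Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\LDA}{LDA}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\dist}{dist}

\title[Directionally norm-attaining Lipschitz functions]{Characterizations of the denseness of directionally norm-attaining Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lipschitz function on a Banach space $X$ attains its norm directionally if its Lipschitz constant is a limit of difference quotients whose directions converge. Kadets, Mart\'in and Soloviova proved that such functions are dense when $X$ is uniformly convex, and the general case remained open. We characterize the spaces for which they are dense, and show that denseness fails for $c_0$, $L_1[0,1]$ and all infinite-dimensional $C(K)$-spaces. We also prove that it holds under every equivalent norm exactly when $X$ has the Radon--Nikod\'ym property. In that case even the functions which attain their norm through a derivative are dense.
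\end{abstract}

\maketitle

\section{Introduction}

Given a Banach space $X$, let $\Lip_0(X)$ be the space of Lipschitz functions $f\colon X\to\mathbb R$ vanishing at the origin, normed by the least Lipschitz constant $\|f\|$. Following \cite{KMS}, \cite{God} and \cite{CCM}, a function $f\in\Lip_0(X)$ is said to attain its norm
\begin{enumerate}
\item \emph{in the direction} $u\in S_X$ if there are points $x_n\ne y_n$ with
$$\frac{x_n-y_n}{\|x_n-y_n\|}\to u\quad\text{and}\quad\frac{f(x_n)-f(y_n)}{\|x_n-y_n\|}\to\|f\|;$$
\item \emph{locally directionally} if (1) holds for some $u\in S_X$ with sequences $(x_n)$ and $(y_n)$ that converge to a common limit;
\item \emph{through a derivative} if for some $x\in X$ and $u\in S_X$,
$$\lim_{t\to0}\frac{f(x+tu)-f(x)}{t}=\|f\|.$$
\end{enumerate}
We write $\DA(X)$ for the set of functions which attain their norm in some direction, and $\LDA(X)$ and $\D(X)$ for the sets defined by (2) and (3). Thus
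$$\D(X)\subseteq\LDA(X)\subseteq\DA(X).$$

These notions come from the search for a Bishop--Phelps theorem for Lipschitz functions. The functions whose norm is attained at a pair of points are never dense in $\Lip_0(X)$ (see \cite{KMS}, and \cite{CCGMR}, \cite{CJ} for other metric spaces). Kadets, Mart\'in and Soloviova \cite{KMS} therefore proposed directional attainment, which for linear functionals is the usual norm attainment. The results closest to ours are these:
\begin{itemize}
\item If $X$ is uniformly convex, then $\LDA(X)$ is dense in $\Lip_0(X)$, and a version of the Bishop--Phelps--Bollob\'as theorem holds (see \cite{KMS}).
\item The set $\D(\mathbb R)$ is dense in $\Lip_0(\mathbb R)$ (see \cite{CCM}, where vector-valued maps are treated as well).
\item For Lipschitz maps from $c_0$ into a suitable renorming of $c_0$, the vector-valued version of denseness fails (see \cite{God}).
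\end{itemize}
The last result depends on the range being infinite-dimensional. As far as we know, no counterexample was available for real-valued functions, and the following questions were unanswered:
\begin{itemize}
\item Is $\DA(X)$ dense in $\Lip_0(X)$ for every Banach space $X$? If not, for which spaces is it dense?
\item Are $\LDA(X)$ and $\D(X)$ dense whenever $X$ has the Radon--Nikod\'ym property?
\end{itemize}

In Section 2 we prove that $\DA(X)$ is dense if and only if every continuous seminorm attains its supremum on $S_X$ after an arbitrarily small linear perturbation (see Theorem \ref{main}). For separable $X$ this is also equivalent to $\LDA(X)$ being residual (see Theorem \ref{residual}).

Section 3 answers the first question in the negative. If $X$ is $c_0$, $L_1[0,1]$ or an infinite-dimensional $C(K)$-space, then there are norm one functions whose distance to $\DA(X)$ is as close to $1$ as we wish (see Theorem \ref{counter}). Denseness can fail even for a locally uniformly rotund norm (see Example \ref{lur_example}).

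Section 4 answers the second question in the affirmative. It also shows that the denseness of any of the three sets under all equivalent norms characterizes the Radon--Nikod\'ym property (see Theorem \ref{rnp}).

We use subdivision into short molecules, as does Veeorg's work \cite{Vee} on Daugavet-points in Lipschitz-free spaces. There a molecule is split, along a chain of points lying almost between its endpoints, into very short molecules. By a result of Jung and Rueda Zoca \cite[Theorem~2.6]{JRZ}, these are almost at distance $2$ from any norm one element fixed in advance. In dual terms, the slope of a function on a short molecule can be prescribed almost freely. In \cite[Example~3.1]{Vee} the chains are placed on separate levels, which come ever closer to the two endpoints. Our construction resembles this example: we place separated segments near all segments of $X$ at once, cut them into short pieces, and prescribe an extreme slope on every piece. The direction in which a function close to the resulting one can attain its norm is then severely restricted.

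All Banach spaces are real and nonzero, and $B_X$, $S_X$ and $X^*$ stand for the closed unit ball, the unit sphere and the dual of $X$. We regard $X^*$ as a subspace of $\Lip_0(X)$. The evaluations $\delta_x$, $x\in X$, span the Lipschitz-free space $\mathcal F(X)$, whose dual is $\Lip_0(X)$ (see \cite{Wea}). For $x\ne y$ we put
$$m_{xy}:=\frac{\delta_x-\delta_y}{\|x-y\|}\in S_{\mathcal F(X)}\quad\text{and}\quad e_{xy}:=\frac{x-y}{\|x-y\|}\in S_X.$$
The elements $m_{xy}$ are the \emph{molecules}, and their closed convex hull is $B_{\mathcal F(X)}$. A norm $q$ is \emph{locally uniformly rotund} (LUR) if $q(v_n)=q(v)=1$ and $q(v_n+v)\to2$ imply $q(v_n-v)\to0$. Every separable space has an equivalent LUR norm (see \cite{DGZ}).

We say that $\psi\colon X\to\mathbb R$ \emph{peaks} at $u\in S_X$ if $\psi(u)=\sup_{S_X}\psi$. It \emph{peaks strongly} at $u$ if, in addition, every sequence $(v_n)$ in $S_X$ with $\psi(v_n)\to\psi(u)$ converges to $u$. Adding a multiple of the norm to $\psi$ affects neither property. If $\psi$ is continuous and sublinear, then by the Hahn--Banach theorem it is \emph{supported} at any given $u$ by some $y^*\in X^*$, meaning that $y^*\le\psi$ and $y^*(u)=\psi(u)$.

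Directional attainment can be read off from the function
$$\varphi_f(v):=\sup\Big\{\frac{f(x+tv)-f(x)}{t}\colon x\in X,\ t>0\Big\},\qquad v\in X.$$

\begin{lem}\label{phi}
Let $f\in\Lip_0(X)$. Then $\varphi_f$ is continuous and sublinear, $\sup_{S_X}\varphi_f=\|f\|$, and $\varphi_{f+x^*}=\varphi_f+x^*$ for all $x^*\in X^*$. The function $f$ attains its norm in the direction $u$ if and only if $\varphi_f$ peaks at $u$.
\end{lem}

\begin{proof}
Positive homogeneity, the bound $|\varphi_f(v)|\le\|f\|\|v\|$ and the formula for $\varphi_{f+x^*}$ are immediate. Inserting the point $x+tv$ between $x$ and $x+t(v+w)$ gives subadditivity, so $\varphi_f$ is Lipschitz. The remaining claims follow from the continuity of $\varphi_f$ and the identity
$$\varphi_f(u)=\sup\{f(m_{xy})\colon e_{xy}=u\},\qquad u\in S_X.$$
\end{proof}

\section{Characterizations of the denseness of directionally norm-attaining functions}

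Lemma \ref{phi} shows that a variational principle with linear perturbations, such as Stegall's \cite{Ste}, produces functions in $\DA(X)$. One might expect the far larger supply of Lipschitz perturbations to succeed in more spaces. The main result of this section says that it does not.

\begin{thm}\label{main}
For a Banach space $X$, the assertions below are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $\DA(X)$ is dense in $\Lip_0(X)$;
\item for every continuous seminorm $p$ on $X$ and every $\varepsilon>0$ there is $x^*\in X^*$ with $\|x^*\|<\varepsilon$ such that $p+x^*$ peaks at some point;
\item the same holds for every continuous sublinear function in place of $p$;
\item for every $f\in\Lip_0(X)$ and every $\varepsilon>0$ there is $x^*\in X^*$ with $\|x^*\|<\varepsilon$ such that $f+x^*\in\DA(X)$.
\end{enumerate}
\end{thm}

The substantial implication is $(i)\Rightarrow(ii)$, and it rests on three lemmas. The first one supplies the separated segments.

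\begin{lem}\label{segments}
Let $\dim X\ge3$. There exist a dense family $(x_\alpha,v_\alpha)_{\alpha\in A}$ in $X\times(X\setminus\{0\})$ and sets $A_1\subseteq A_2\subseteq\cdots$ with union $A$ such that the segments
$$J_\alpha:=\{x_\alpha+tv_\alpha\colon t\in[0,1]\}$$
satisfy, for every $m\in\mathbb N$,
\begin{enumerate}[label={(\arabic*)}]
\item $\|v_\alpha\|\le m$ for all $\alpha\in A_m$;
\item $\dist(J_\alpha,J_\beta)\ge1/m$ for all distinct $\alpha,\beta\in A_m$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa$ be the density character of $X$, and let $(W_\alpha)_{\alpha<\kappa}$ be a base of $X\times(X\setminus\{0\})$ consisting of nonempty open sets. We choose $(x_\alpha,v_\alpha)\in W_\alpha$ recursively so that
$$r_\alpha:=\dist\Big(J_\alpha,\bigcup_{\beta<\alpha}J_\beta\Big)>0,$$
where $r_0=\infty$. At stage $\alpha$, take any $(x,v_\alpha)\in W_\alpha$ and let $F$ be the closure of
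$$\Big\{z-tv_\alpha\colon z\in\bigcup_{\beta<\alpha}J_\beta,\ t\in[0,1]\Big\}.$$
If $\alpha$ is finite, then $F$ is covered by finitely many two-dimensional affine subspaces. If $\alpha$ is infinite, then $F$ has density character at most $|\alpha|<\kappa$. In both cases $F$ has empty interior. Hence there is $x_\alpha\notin F$ so close to $x$ that $(x_\alpha,v_\alpha)\in W_\alpha$, and then $r_\alpha\ge\dist(x_\alpha,F)>0$.

It remains to put $A_m:=\{\alpha<\kappa\colon r_\alpha\ge1/m,\ \|v_\alpha\|\le m\}$.
\end{proof}

Next we prescribe the slopes. The category argument is in the spirit of Borwein and Wang \cite{BW}, who showed that a typical nonexpansive function has the largest possible Clarke subdifferential. We need extreme slopes almost everywhere along entire segments.

\begin{lem}\label{zigzag}
Let $\dim X\ge3$ and let $p$ be an equivalent norm on $X$. There exist $f\in\Lip_0(X)$ with $\varphi_f=p$ and a dense set $P\subseteq X\times X$ such that for every $(x,v)\in P$,
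\begin{equation}\label{slopes}
\Big|\frac{d}{dt}f(x+tv)\Big|=p(v)\quad\text{for almost every }t\in[0,1].
\end{equation}
\end{lem}

\begin{proof}
In this proof all distances and Lipschitz constants refer to $p$. Apply Lemma \ref{segments} to $(X,p)$ and let $P:=\{(x_\alpha,v_\alpha)\colon\alpha\in A\}$. Let $\mathcal K$ be the set of bounded $1$-Lipschitz functions on $X$. It is complete in the uniform metric. Denote by $G_m$ the set of those functions in $\mathcal K$ whose variation on $J_\alpha$ is at least $p(v_\alpha)-1/m$ for every $\alpha\in A_m$. We claim that $G_m$ has dense interior.

The functions with Lipschitz constant less than $1$ are dense in $\mathcal K$, so let $h\in\mathcal K$ be $\theta$-Lipschitz with $\theta<1$. Take any $N\in\mathbb N$ for which
$$s:=\frac mN\le\frac{1-\theta}{m}.$$
Divide every $J_\alpha$, $\alpha\in A_m$, into $N$ pieces of equal length. This length is at most $s$. On a piece with endpoints $a$ and $b$ define
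$$k(z):=\min\big\{h(a)+p(z-a),\,h(b)+p(z-b)\big\}.$$
Then $k$ agrees with $h$ at $a$ and $b$, and on the way from $a$ to $b$ it first has slope $1$ and then slope $-1$. Moreover,
$$0\le k(z)-h(z)\le2\min\{p(z-a),p(z-b)\}\le s.$$
In this way $k$ is defined on $\bigcup_{\alpha\in A_m}J_\alpha$ and is $1$-Lipschitz on each of these segments. If $z$ and $z'$ lie on different segments, then $p(z-z')\ge1/m$ and so
$$|k(z)-k(z')|\le\theta p(z-z')+s\le p(z-z').$$
By McShane's theorem $k$ extends to a $1$-Lipschitz function on $X$. Replacing the extension by $\min\{\max\{k,h\},h+s\}$ does not change it on the segments. We thus obtain $k\in\mathcal K$ within distance $s$ of $h$.

For $\alpha\in A_m$, the variation of $k$ on $J_\alpha$ equals $p(v_\alpha)$, and it is realized by a partition into at most $2N$ parts. Consequently $G_m$ contains every element of $\mathcal K$ within distance $1/(4Nm)$ of $k$. As $s$ can be arbitrarily small, the claim follows.

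By Baire's theorem there is $f\in\bigcap_mG_m$, and after subtracting a constant we have $f(0)=0$. Each $\alpha$ belongs to $A_m$ for all large $m$, whence
$$\int_0^1\Big|\frac{d}{dt}f(x_\alpha+tv_\alpha)\Big|\,dt\ge p(v_\alpha).$$
The integrand is at most $p(v_\alpha)$, so \eqref{slopes} holds.

Finally, $\varphi_f\le p$ because $f$ is $1$-Lipschitz. Let $R:=\sup_X|f|$. If $p(v_\alpha)>2R$, then the derivative above cannot equal $-p(v_\alpha)$ almost everywhere. It therefore takes the value $p(v_\alpha)$, and $\varphi_f(v_\alpha)=p(v_\alpha)$. Such vectors $v_\alpha$ are dense in $\{v\colon p(v)>2R\}$, so $\varphi_f=p$ by continuity and homogeneity.
\end{proof}

The third lemma turns a Lipschitz perturbation of $f$ into a linear perturbation of $p$.

\begin{lem}\label{transfer}
Let $p$ and $f$ be as in Lemma \ref{zigzag}. Suppose that $g\in\Lip_0(X)$ attains its norm in the direction $u$, and that $c>0$ satisfies
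\begin{equation}\label{c_cond}
(2c-1)p(v)\le\big(\|g\|-\|g-f\|\big)\|v\|\quad\text{for all }v\in X.
\end{equation}
Then there is $x^*\in X^*$ with $\|x^*\|\le\|g-cf\|/c$ such that $p+x^*$ peaks at $u$.
\end{lem}

\begin{proof}
Put $h:=g-cf$ and fix $(x,v)\in P$. Let primes denote derivatives along the path $t\mapsto x+tv$. For almost every $t\in[0,1]$ both $f'$ and $g'$ exist and $f'=\pm p(v)$. If $f'=p(v)$, then
$$h'=g'-cp(v)\le\|g\|\|v\|-cp(v).$$
If $f'=-p(v)$, then \eqref{c_cond} gives the same bound:
$$h'=(g-f)'+(c-1)p(v)\le\|g-f\|\|v\|+(2c-1)p(v)-cp(v)\le\|g\|\|v\|-cp(v).$$
Integration yields
$$h(x+v)-h(x)\le\|g\|\|v\|-cp(v).$$
Since $P$ is dense, this inequality is valid for all $x,v\in X$. Applying it to the vectors $tv$, $t>0$, we arrive at
$$\varphi_h(v)+cp(v)\le\|g\|\|v\|\quad\text{for all }v\in X.$$
On the other hand, by Lemma \ref{phi},
$$\|g\|=\varphi_g(u)\le\varphi_h(u)+c\varphi_f(u)=\varphi_h(u)+cp(u).$$
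Hence $\varphi_h+cp$ peaks at $u$. If $y^*$ supports $\varphi_h$ at $u$, then $y^*+cp$ also peaks at $u$, and $\|y^*\|\le\|h\|$. Take $x^*:=y^*/c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)\Rightarrow(ii)$. In finite dimensions $(ii)$ holds by compactness, so let $X$ be infinite-dimensional. Replacing $p$ by a positive multiple of $p+\|\cdot\|$, we may suppose that $p$ is an equivalent norm with $\sup_{S_X}p=1$. The function $f$ given by Lemma \ref{zigzag} then has norm one.

Let $0<\eta<1/2$ and use $(i)$ to pick $g\in\DA(X)$ with $\|g-f\|\le\eta$. For $c:=1-\eta$ we have
$$0<2c-1=1-2\eta\le\|g\|-\|g-f\|,$$
so \eqref{c_cond} is satisfied. Also $\|g-cf\|\le2\eta$. By Lemma \ref{transfer}, $p+x^*$ peaks at some point for a functional with $\|x^*\|\le2\eta/(1-\eta)$. This bound tends to $0$ with $\eta$.

$(ii)\Rightarrow(iii)$. Let $\psi$ be continuous and sublinear. Then $p(v):=\max\{\psi(v),\psi(-v)\}$ is a continuous seminorm. Choose $x^*$ with $\|x^*\|<\varepsilon$ such that $p+x^*$ peaks at a point $w$. Since $p$ is even, $p+|x^*|$ peaks at both $w$ and $-w$. Select $u\in\{w,-w\}$ with $\psi(u)=p(u)$, and then $\sigma\in\{-1,1\}$ with $\sigma x^*(u)=|x^*(u)|$. We have $\psi+\sigma x^*\le p+|x^*|$ with equality at $u$, so $\psi+\sigma x^*$ peaks at $u$.

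$(iii)\Rightarrow(iv)$. Apply $(iii)$ to $\varphi_f$ and use Lemma \ref{phi}.

$(iv)\Rightarrow(i)$ is trivial.
\end{proof}

Recall from \cite{Lin} that $X$ has \emph{property A} if, for every Banach space $Y$, the norm-attaining operators are dense among the bounded operators from $X$ to $Y$.

\begin{cor}\label{propA}
If $\DA(X)$ is dense in $\Lip_0(X)$, then $X$ has property A. In fact, every bounded operator on $X$ attains its norm after an arbitrarily small perturbation of rank at most one.
\end{cor}

\begin{proof}
Given $T\colon X\to Y$ and $\varepsilon>0$, let $p(v):=\|Tv\|$. Choose $x^*$ with $\|x^*\|<\varepsilon$ such that $p+x^*$ peaks at some $u$. As $p$ is even, $x^*(u)\ge0$ and $p+|x^*|$ peaks at $u$. Write $Tu=p(u)y$ with $y\in S_Y$, and define $Sv:=Tv+x^*(v)y$. For $v\in S_X$ we get
$$\|Sv\|\le p(v)+|x^*(v)|\le p(u)+x^*(u)=\|Su\|.$$
\end{proof}

In the presence of an equivalent LUR norm we can say more. The use of such norms to obtain strong exposure from norm attainment is due to Lindenstrauss \cite{Lin} (see also \cite{JMR}).

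\begin{lem}\label{lur}
Let $q$ be an equivalent LUR norm on $X$ and let $\psi\colon X\to\mathbb R$. If $\psi+q$ peaks at $u$ and $y^*$ supports $q$ at $u$, then $\psi+y^*$ peaks strongly at $u$. If moreover $\psi\in X^*$, then $u$ is a strongly exposed point of $B_X$.
\end{lem}

\begin{proof}
Put $M:=\psi(u)+q(u)$. On $S_X$ we have $\psi+y^*\le\psi+q\le M$, with equalities at $u$. Let $v_n\in S_X$ satisfy $(\psi+y^*)(v_n)\to M$. Then $q(v_n)-y^*(v_n)\to0$, and the numbers $q(v_n)$ are bounded away from zero. Thus
$$q\Big(\frac{v_n}{q(v_n)}+\frac{u}{q(u)}\Big)\ge\frac{y^*(v_n)}{q(v_n)}+1\to2.$$
It follows that $v_n/q(v_n)\to u/q(u)$, and normalizing in the original norm gives $v_n\to u$. If $\psi\in X^*$, then $M>0$ because $q$ is even and positive on $S_X$. Hence the functional $\psi+y^*$ strongly exposes $B_X$ at $u$.
\end{proof}

\begin{thm}\label{residual}
Suppose that $X$ has an equivalent LUR norm. Then $\DA(X)$ is dense in $\Lip_0(X)$ if and only if $\LDA(X)$ contains a dense $G_\delta$ subset of $\Lip_0(X)$.
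\end{thm}

\begin{proof}
Only one implication needs a proof, so let $\DA(X)$ be dense. For $f\in\Lip_0(X)$ and $\alpha>0$ put
$$N(f,\alpha):=\{(x,y)\colon x\ne y,\ f(m_{xy})>\|f\|-\alpha\}.$$
Let $U_n$ consist of those $f$ for which $\{e_{xy}\colon(x,y)\in N(f,\alpha)\}$ has diameter at most $1/n$ for some $\alpha>0$. Let $V_n$ consist of those $f$ for which, for some $\alpha>0$, a single closed ball of radius $1/n$ meets $\{x,y\}$ whenever $(x,y)\in N(f,\alpha)$. Both sets are open, because $N(g,\alpha/3)\subseteq N(f,\alpha)$ when $\|g-f\|<\alpha/3$. To see that they are dense, fix $f\in\Lip_0(X)$ and $\varepsilon>0$.

Take an equivalent LUR norm $q\le\varepsilon\|\cdot\|$. By Theorem \ref{main}, $\varphi_f+q+x^*$ peaks at some $u$ for a functional with $\|x^*\|<\varepsilon$. Let $y^*$ support $q$ at $u$ and set $g:=f+x^*+y^*$. Then $\|g-f\|<2\varepsilon$, and $\varphi_g$ peaks strongly at $u$ by Lemma \ref{lur}. Since $g(m_{xy})\le\varphi_g(e_{xy})$, we conclude that $g\in U_n$.

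Next take $(x,y)\in N(f,\varepsilon/2)$. If the segment from $y$ to $x$ is cut into equal pieces, then the slope of $f$ on one of them is at least $f(m_{xy})$. We may therefore assume that $r:=\|x-y\|\le1/n$. Define
$$g(z):=f(z)+\varepsilon\max\{r-\|z-x\|,0\}+a,$$
with the constant $a$ chosen to make $g(0)=0$. Then $\|g-f\|\le\varepsilon$ and $\|g\|\ge g(m_{xy})>\|f\|+\varepsilon/2$. Outside the closed ball of radius $1/n$ about $x$, the function $g$ is $\|f\|$-Lipschitz. Thus $g\in V_n$.

Finally, let $f\in\bigcap_n(U_n\cap V_n)$. Cutting segments as above, we find $x_k\ne y_k$ with $f(m_{x_ky_k})\to\|f\|$ and $\|x_k-y_k\|\to0$. The sequence $(e_{x_ky_k})$ is Cauchy because $f$ lies in every $U_n$, and $(x_k)$ is Cauchy because $f$ lies in every $V_n$. So $f\in\LDA(X)$, and Baire's theorem finishes the proof.
\end{proof}

\section{Banach spaces in which directionally norm-attaining functions are not dense}

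The zero function belongs to $\DA(X)$, so a function of norm one is within distance $1$ of this set. We now show that for the most familiar spaces without the Radon--Nikod\'ym property this trivial bound cannot be improved.

\begin{thm}\label{counter}
Let $X$ be one of the following:
\begin{enumerate}[label={(\alph*)}]
\item a space with an equivalent LUR norm such that $B_X$ has no strongly exposed points, for instance $c_0$, $L_1[0,1]$, or any separable space with the Daugavet property;
\item the space $C(K)$ for an infinite compact Hausdorff space $K$, for instance $C[0,1]$, $\ell_\infty$ or $L_\infty[0,1]$.
\end{enumerate}
Then for every $\theta\in(0,1)$ there is $f\in\Lip_0(X)$ with $\|f\|=1$ and
$$\dist\big(f,\DA(X)\big)\ge\theta.$$
\end{thm}

Both cases are derived from the next consequence of Lemma \ref{transfer}.

\begin{prop}\label{directions}
Let $\dim X\ge3$, let $q$ be a nonzero continuous seminorm on $X$, and let $\theta\in(0,1)$. There is $f\in\Lip_0(X)$ with $\|f\|=1$ and $\varphi_f\ge\theta\|\cdot\|$ which has the following property. If $g\in\Lip_0(X)$ attains its norm in the direction $u$ and $\|g-f\|<\theta$, then $q+x^*$ peaks at $u$ for some $x^*\in X^*$.
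\end{prop}

\begin{proof}
Normalize $q$ so that $\sup_{S_X}q=1$, and apply Lemma \ref{zigzag} to
$$p:=\theta\|\cdot\|+(1-\theta)q.$$
The resulting function $f$ has norm one, and $\varphi_f=p\ge\theta\|\cdot\|$. Given $g$ and $u$ as in the statement, put $c:=(1-\|g-f\|/\theta)/2>0$. For every $v\in X$,
$$(2c-1)p(v)=-\frac{\|g-f\|}{\theta}\,p(v)\le-\|g-f\|\|v\|,$$
which implies \eqref{c_cond}. By Lemma \ref{transfer}, $p+y^*$ peaks at $u$ for some $y^*\in X^*$. Then so does $q+y^*/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
In both cases $X$ is infinite-dimensional. By Proposition \ref{directions} it is enough to find a nonzero continuous seminorm $q$ such that no function $q+x^*$, $x^*\in X^*$, peaks anywhere. In case (a), Lemma \ref{lur} shows that any equivalent LUR norm will do.

In case (b), we first find infinite sets $E_1,E_2,\ldots\subseteq K$ such that every $u\in C(K)$ has oscillation less than $1$ on one of them. If $K$ is scattered, then it contains a convergent sequence of distinct points, and we take the tails of this sequence. Otherwise there is a continuous surjection $\pi\colon K\to[0,1]$ (see \cite[\S8.5]{Sem}). By Zorn's lemma there is a minimal closed set $L\subseteq K$ with $\pi(L)=[0,1]$. Let $(E_k)$ enumerate the sets $L\cap\pi^{-1}(I)$, where $I\subseteq[0,1]$ is a nonempty open interval with rational endpoints. If $V$ is a nonempty relatively open subset of $L$, then $\pi(L\setminus V)$ is a proper closed subset of $[0,1]$, so $V$ contains some $E_k$. By the continuity of $u$, these sets are as required.

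Define
$$q_k(v):=\sup\{|v(s)-v(t)|\colon s,t\in E_k\}\quad\text{and}\quad q:=\sum_{k=1}^\infty2^{-k}q_k.$$
Suppose that $q+x^*$ peaks at $u$, and fix $k$ with $q_k(u)<1$. Let $y^*$ support the seminorm $q-2^{-k}q_k$ at $u$. Then $q_k+\nu$ peaks at $u$, where $\nu:=2^k(x^*+y^*)$. We view $\nu$ as a regular Borel measure on $K$. As $E_k$ is infinite, there are distinct $s,t\in E_k$ and an open set $W$ containing them with $|\nu|(W)<1/2$. Tietze's theorem provides $v\in S_X$ with $v=u$ outside $W$, $v(s)=1$ and $v(t)=-1$. But then
$$q_k(v)+\nu(v)\ge2+\nu(u)-2|\nu|(W)>1+\nu(u)>q_k(u)+\nu(u),$$
a contradiction.
\end{proof}

The absence of strongly exposed points is not the only obstruction. In particular, uniform convexity in the theorem of Kadets, Mart\'in and Soloviova cannot be relaxed to its local version.

\begin{eks}\label{lur_example}
Let $q\le\|\cdot\|_\infty$ be an equivalent LUR norm on $c_0$, and let $X$ be $c_0$ with the norm $\|\cdot\|:=\|\cdot\|_\infty+q$. This norm is LUR, being the sum of two equivalent norms one of which is LUR. We show that $\DA(X)$ is not dense.

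Suppose that $x^*\in X^*$, $\|x^*\|<1/2$, and that $q+x^*$ peaks at $u\in S_X$ with value $M$. Since $q\le1/2$ on $S_X$, we have $M<1$. The inequality $q+x^*\le M\|\cdot\|$ can be rewritten as
$$(1-M)q+x^*\le M\|\cdot\|_\infty,$$
and equality holds at $u$. By Lemma \ref{lur}, applied to $c_0$ with its usual norm, $u/\|u\|_\infty$ is a strongly exposed point of $B_{c_0}$. There are no such points, so condition $(ii)$ of Theorem \ref{main} fails.
\end{eks}

The quantitative form of that theorem breaks down already in finite dimensions. As in \cite{KMS}, we say that $X$ has the \emph{directional Bishop--Phelps--Bollob\'as property} if for every $\varepsilon>0$ there is $\eta>0$ such that the following holds. Whenever $\|f\|=1$ and $f(m_{xy})>1-\eta$, some $g$ with $\|g\|=1$ and $\|g-f\|<\varepsilon$ attains its norm in a direction $u$ with $\|u-e_{xy}\|<\varepsilon$.

\begin{cor}
Let $\dim X\ge3$ and let $X$ have an equivalent LUR norm. If $X$ has the directional Bishop--Phelps--Bollob\'as property, then the strongly exposed points of $B_X$ are dense in $S_X$. In particular, $\ell_1^3$, $\ell_\infty^3$ and $\ell_1$ fail this property.
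\end{cor}

\begin{proof}
Fix $w\in S_X$ and $\varepsilon\in(0,1)$, and let $\eta$ correspond to $\varepsilon$. Apply Proposition \ref{directions} with an equivalent LUR norm $q$ and with $\max\{\varepsilon,1-\eta\}<\theta<1$. Since $\varphi_f(w)>1-\eta$, there are $x\ne y$ with $e_{xy}=w$ and $f(m_{xy})>1-\eta$. We obtain a function $g$ with $\|g-f\|<\theta$ which attains its norm in a direction $u$ with $\|u-w\|<\varepsilon$. By the choice of $f$ and Lemma \ref{lur}, the point $u$ is strongly exposed.
\end{proof}

We have not been able to decide whether the first assertion of Corollary \ref{propA} can be reversed.

\begin{prob}
Is $\DA(X)$ dense in $\Lip_0(X)$ for every Banach space $X$ with property A?
\end{prob}

\section{Characterization of the Radon--Nikod\'ym property}

For a single norm, the denseness of $\DA(X)$ does not force the Radon--Nikod\'ym property. Indeed, by Schachermayer \cite{Sch} every separable space can be renormed to have property $\alpha$. This means that there are $x_i\in S_X$, $x_i^*\in S_{X^*}$ and $0\le r<1$ such that $x_i^*(x_i)=1$, $|x_i^*(x_j)|\le r$ for $i\ne j$, and $B_X$ is the closed convex hull of the points $\pm x_i$. Given a continuous seminorm $p$ and $\varepsilon>0$, choose $i$ with $p(x_i)>\sup_{S_X}p-\varepsilon(1-r)$. The convex function $p+\varepsilon x_i^*$ then peaks at $x_i$, so Theorem \ref{main} applies.

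When all equivalent norms are considered, we obtain an analogue, for real-valued functions, of the theorem of Bourgain \cite{Bou} and Huff \cite{Huf} on norm-attaining operators.

\begin{thm}\label{rnp}
For a Banach space $X$, the assertions below are equivalent:
\begin{enumerate}[label={(\roman*)}]
\item $X$ has the Radon--Nikod\'ym property;
\item $\D(Z)$ is dense in $\Lip_0(Z)$ for every space $Z$ isomorphic to $X$;
\item $\LDA(Z)$ is dense in $\Lip_0(Z)$ for every space $Z$ isomorphic to $X$;
\item $\DA(Z)$ is dense in $\Lip_0(Z)$ for every space $Z$ isomorphic to $X$.
\end{enumerate}
\end{thm}

For $(i)\Rightarrow(ii)$ we need a lemma that is valid in every Banach space. Once again a molecule is replaced by chains joining its endpoints, and this time we pass to a limit curve. Defining a function as an infimum over chains is a classical device (see \cite{Roc}). For related uses of curves in Lipschitz-free spaces, see \cite{AGPP}.

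\begin{lem}\label{curve}
Let $g\in S_{\Lip_0(X)}$ and $\mu\in S_{\mathcal F(X)}$ satisfy $g(\mu)=1$, and suppose that $\|\mu-m_{yx}\|<1/2$ for some $x\ne y$. Then there is a $1$-Lipschitz curve $\gamma\colon[0,\ell]\to X$ such that $(g\circ\gamma)'=1$ on a set of positive measure.
\end{lem}

\begin{proof}
Put $d:=\|y-x\|$. Since $B_{\mathcal F(X)}$ is the closed convex hull of the molecules, every element of norm less than $r$ is the sum of a series of molecules with nonnegative coefficients adding up to less than $r$. Applied to $d(m_{yx}-\mu)$, this gives
\begin{equation}\label{series}
d\cdot\mu=\delta_y-\delta_x-\sum_{j=1}^\infty\lambda_j(\delta_{b_j}-\delta_{a_j}),
\end{equation}
where $\lambda_j\ge0$, $d_j:=\|b_j-a_j\|>0$ and $\sum_j\lambda_jd_j<d/2$. Choose weights $w_j\ge1$ which tend to infinity so slowly that $\sum_j\lambda_jw_jd_j<d/2$. For $a,b\in X$ set
$$\rho(a,b):=\|b-a\|-g(b)+g(a),$$
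and note that $0\le\rho(a,b)\le2\|b-a\|$.

Fix $n\in\mathbb N$. We consider finite chains made of steps of two kinds. An \emph{ordinary step} leads from any point $a$ to any point $b$ and costs $n\rho(a,b)$. The \emph{$j$-th jump} leads from $a_j$ to $b_j$ and costs $w_jd_j$. Let $h(z)$ be the infimum of the total costs of chains from $x$ to $z$. Then $h(x)=0$,
$$h(b)-h(a)\le n\rho(a,b)\quad\text{and}\quad h(b_j)-h(a_j)\le w_jd_j$$
for all $a,b\in X$ and $j\in\mathbb N$. The first inequality says that $h_0:=h-h(0)$ satisfies $\|g+h_0/n\|\le1$. As $g(\mu)=\|\mu\|=1$, it follows that $h_0(\mu)\le0$. By \eqref{series},
$$h(y)\le\sum_j\lambda_j\big(h(b_j)-h(a_j)\big)\le\sum_j\lambda_jw_jd_j<\frac d2.$$
Hence some chain from $x$ to $y$ costs less than $d/2$. All costs are nonnegative, so we may delete loops and assume that its points are distinct. In particular, no jump occurs twice.

Let $\gamma_n\colon[0,\ell_n]\to X$ be the polygonal line through this chain, parametrized by arc length. Let $I_n$ be the set of indices of its jumps, and for $j\in I_n$ let $[s_j^n,s_j^n+d_j]$ be the parameter interval of the $j$-th jump. The values of $\rho$ on all the steps add up to $\ell_n-g(y)+g(x)$. The bound on the cost therefore gives
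\begin{equation}\label{costs}
\sum_{j\in I_n}w_jd_j<\frac d2\quad\text{and}\quad0\le\ell_n-g(y)+g(x)-\sum_{j\in I_n}\rho(a_j,b_j)<\frac{d}{2n}.
\end{equation}
In particular, $d\le\ell_n\le3d$.

By a diagonal argument we pass to a subsequence along which $\ell_n\to\ell$, the indicator functions of $I_n$ converge pointwise to that of a set $I\subseteq\mathbb N$, and $s_j^n\to s_j$ for every $j\in I$. The intervals $(s_j,s_j+d_j)$, $j\in I$, are pairwise disjoint subsets of $[0,\ell]$, and their union $G$ has measure at most $d/2$. By \eqref{costs}, for every $k$ and $n$,
$$\sum_{j\in I_n,\ j>k}\rho(a_j,b_j)\le\frac{d}{\inf_{j>k}w_j}.$$
These tails are thus small uniformly in $n$, and letting $n\to\infty$ in \eqref{costs} yields
\begin{equation}\label{limit}
\ell-g(y)+g(x)=\sum_{j\in I}\rho(a_j,b_j).
\end{equation}

Every $\gamma_n$ is $1$-Lipschitz, so the assignments
$$0\mapsto x,\qquad\ell\mapsto y,\qquad s_j\mapsto a_j,\qquad s_j+d_j\mapsto b_j\qquad(j\in I)$$
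are consistent and define a $1$-Lipschitz map. Extend it by continuity to the closure of its domain, and affinely across the complementary intervals. We obtain a $1$-Lipschitz curve $\gamma\colon[0,\ell]\to X$, for which \eqref{limit} reads
$$\int_0^\ell\big(1-(g\circ\gamma)'(t)\big)\,dt=\int_G\big(1-(g\circ\gamma)'(t)\big)\,dt.$$
The integrand is nonnegative, so it vanishes almost everywhere on $[0,\ell]\setminus G$. This set has measure at least $d/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rnp}]
$(i)\Rightarrow(ii)$. The Radon--Nikod\'ym property is preserved by isomorphisms, so it suffices to treat $Z=X$. By homogeneity we only need to approximate a function $f$ of norm one. Let $0<\varepsilon<1/2$ and choose $x\ne y$ with $f(m_{yx})>1-\varepsilon^2/4$. The Bishop--Phelps--Bollob\'as theorem \cite{Bol}, applied in $\mathcal F(X)$, provides $g\in S_{\Lip_0(X)}$ and $\mu\in S_{\mathcal F(X)}$ with
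$$g(\mu)=1,\qquad\|g-f\|<\varepsilon,\qquad\|\mu-m_{yx}\|<\varepsilon.$$
Let $\gamma$ be the curve from Lemma \ref{curve}. Lipschitz curves in a space with the Radon--Nikod\'ym property are differentiable almost everywhere (see \cite[Theorem~5.21]{BL}). Hence there is $s\in(0,\ell)$ such that $u:=\gamma'(s)$ exists and $(g\circ\gamma)'(s)=1$. Since $g$ is Lipschitz,
$$g\big(\gamma(s)+tu\big)-g\big(\gamma(s)\big)=g\big(\gamma(s+t)\big)-g\big(\gamma(s)\big)+o(t)=t+o(t)$$
as $t\to0$. This forces $\|u\|\ge1$, while $\|u\|\le1$ because $\gamma$ is $1$-Lipschitz. Therefore $g\in\D(X)$.

$(ii)\Rightarrow(iii)\Rightarrow(iv)$ follows from the inclusions between the three sets.

$(iv)\Rightarrow(i)$. By Corollary \ref{propA}, every space isomorphic to $X$ has property A. Huff \cite{Huf} proved that a space without the Radon--Nikod\'ym property has renormings $X_1$ and $X_2$ such that the norm-attaining operators from $X_1$ to $X_2$ are not dense. So $X$ has the Radon--Nikod\'ym property.
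\end{proof}

By Theorem \ref{residual}, for a fixed norm on a separable space the sets $\DA(X)$ and $\LDA(X)$ are either both dense or both not dense. Our argument for $\D(X)$ requires the curve to be differentiable, and so it leaves one case undecided.

\begin{prob}
Let $X$ be a separable Banach space without the Radon--Nikod\'ym property such that $\DA(X)$ is dense in $\Lip_0(X)$. Must $\D(X)$ be dense as well?
\end{prob}

\end{document}
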